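\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ZZz}{{\mathbb Z}_{\geq 0}}
\newcommand{\Wedge}{\bigwedge\nolimits}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rd}{\operatorname{rd}}

\begin{document}

\title{Pl\"ucker varieties and a differential basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Eggermont proved that every bounded Pl\"ucker variety is cut
out by pullbacks of the equations of a single instance. We give a short,
self-contained proof that works over any infinite field and does not use
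boundedness. Pl\"ucker coordinates are indexed by Young diagrams, and
elementary matrices give rise to derivations that add a box. We show that
the Ritt--Raudenbush argument from differential algebra applies to these
derivations. No Pfaffians are needed, and no Noetherianity theorem for
matrix tuples or polynomial functors.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec:intro}

Fix an infinite field $K$. For a finite-dimensional vector space $V$ over
$K$, the tensors $v_1\wedge\cdots\wedge v_p$ form the cone
$\Gr(p,V)\subseteq\Wedge^pV$ over a Grassmannian. These cones are mapped
into one another by exterior powers $\Wedge^pV\to\Wedge^pV'$ of linear
maps and by Hodge duals $\Wedge^pV\to\Wedge^{\dim V-p}V^*$. Call a
composition of such maps \emph{admissible}. Every $\Gr(p,V)$ is the zero
set of the pullbacks, along admissible maps, of the quadric that defines
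$\Gr(2,K^4)$ \cite{KPRS}.

A \emph{Pl\"ucker variety} $\bX$ is any family of closed subsets
$\bX_p(V)\subseteq\Wedge^pV$ preserved by admissible maps. It is
\emph{bounded} if $\bX_2(V)\neq\Wedge^2V$ for some $V$. Draisma and
Eggermont introduced these notions and proved the following theorem for
bounded $\bX$ \cite[Theorem 1.1]{DE}.

\begin{thm}[Main Theorem] \label{thm:main}
Let $\bX$ be a Pl\"ucker variety over $K$, bounded or not. There are
$p_0\in\ZZz$ and a finite-dimensional space $V_0$ such that, for all $p$
and $V$,
\[ \bX_p(V)=\bigcap_\alpha \alpha^{-1}\bigl(\bX_{p_0}(V_0)\bigr), \]
where $\alpha$ runs over the admissible maps
$\Wedge^pV\to\Wedge^{p_0}V_0$. Thus the pullbacks of the equations of
$\bX_{p_0}(V_0)$ define every $\bX_p(V)$ set-theoretically, in a degree
that does not depend on $p$ or $V$.
\end{thm}

Since admissible maps are linear, the theorem applies for instance to the
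$k$-th secant varieties of the Grassmannians, for any fixed $k$.

The goal of this paper is a simple proof of Theorem~\ref{thm:main}. The
proof in \cite{DE} places the limit of $\bX$ in a variety defined by
Pfaffians and dual Pfaffians, stratifies that variety, and embeds open
pieces of the strata in spaces of tuples of infinite matrices. A second
induction, based on a dense-orbit result for tuples of high rank, shows
that those spaces are Noetherian up to symmetry. Nekrasov \cite{Nek}
removed the boundedness hypothesis in characteristic zero, following the
same plan with hyper-Pfaffians. The analogue for half-spin
representations \cite{CDEST} relies on the topological Noetherianity of
polynomial functors \cite{Dra}. For unbounded $\bX$ in positive
characteristic, we know of no earlier proof.

We replace all of these steps by one elimination argument. Let $\Kbar$ be
an algebraic closure of $K$, and let
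\[ R:=\Kbar[\,x_\lambda \mid \lambda \text{ a Young diagram}\,]. \]
The \emph{content} of a box is its column index minus its row index. For
$i\in\ZZ$ define a $\Kbar$-linear derivation $\partial_i$ of $R$ by
\[
\partial_i x_\lambda:=
\begin{cases}
x_\mu & \text{if adding a box of content $i$ to $\lambda$ gives a Young
diagram $\mu$,}\\
0 & \text{if no box of content $i$ can be added to $\lambda$.}
\end{cases}
\]
An ideal is \emph{differential} if it is stable under all $\partial_i$.
For $F\subseteq R$, we write $\rd(F)$ for the smallest radical
differential ideal containing $F$.

\begin{thm}[Basis Theorem] \label{thm:basis}
Every radical differential ideal of $R$ equals $\rd(F)$ for some finite
set $F$.
\end{thm}

The reason is that differentiating a relation with leading variable
$x_\lambda$ gives, for each $\mu\supsetneq\lambda$, a relation that is
linear in $x_\mu$, always with the same coefficient. Any set of Young
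diagrams has finitely many minimal elements, so finitely many relations
suffice. Besides the main theorem, we obtain Nekrasov's Noetherianity
theorem in every characteristic.

\begin{cor} \label{cor:wedge}
In the dual infinite wedge over $K$, every descending chain of closed
subsets stable under the infinite general linear group stabilises.
\end{cor}

The method is classical. Theorem~\ref{thm:basis} and its proof are
modelled on the Ritt--Raudenbush basis theorem for differential
polynomials \cite{Rau,Ritt}, for which Kolchin and Seidenberg gave
versions in positive characteristic \cite{Kol,Sei}. Closest to our use of
it is the work of Le\'on S\'anchez and Sierra \cite{LS}, who adapt it to
radical Poisson ideals in characteristic zero under a Dickson-type
condition. The indexing by Young diagrams, and the idea of
differentiating an equation in order to solve for a coordinate, are in
\cite{DE}, where the equation is a Pfaffian. A version of that idea for
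arbitrary equations is central to \cite{Dra}. The finiteness property of
Young diagrams is mentioned in \cite{DE}, but not used there. Our
contribution is to show that, with this property and a suitable total
order, the Ritt--Raudenbush argument runs directly on the whole infinite
wedge. We give that argument in full. The only finiteness result that we
quote is Dickson's lemma.

Section~\ref{sec:pv} supplies the admissible maps that we need, and
Section~\ref{sec:wedge} relates the $\partial_i$ to exterior powers. In
Section~\ref{sec:back} we deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:wedge} from Theorem~\ref{thm:basis}, which is then
proved in Section~\ref{sec:basis}. Section~\ref{sec:disc} contains
remarks and questions.

\section{Pl\"ucker varieties and admissible maps} \label{sec:pv}

We identify $\Wedge^nV^*$ with $(\Wedge^nV)^*$ by the determinant
pairing. If $\dim V=p+n$, then each isomorphism
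$\psi:\Wedge^{p+n}V\to K$ gives a \emph{Hodge dual}
\[ \star:\Wedge^pV\to\Wedge^nV^*,\qquad
(\star\omega)(\eta):=\psi(\omega\wedge\eta). \]

\begin{de}
A map is \emph{admissible} if it is a composition of Hodge duals and
exterior powers of linear maps between finite-dimensional spaces. A
\emph{Pl\"ucker variety} $\bX$ consists of Zariski-closed subsets
$\bX_p(V)\subseteq\Wedge^pV$, its \emph{instances}, one for each
$p\in\ZZz$ and finite-dimensional $V$, such that every admissible map
$\Wedge^pV\to\Wedge^{p'}V'$ sends $\bX_p(V)$ into $\bX_{p'}(V')$.
\end{de}

This restates \cite[Definition 2.1]{DE}. The two maps in the next lemma
also come from that paper.

\begin{lm}[Tensoring and contraction] \label{lm:maps}
Let $V'=V\oplus\langle e\rangle$ and $0\leq p\leq\dim V$. Then the maps
$\tau:\Wedge^pV\to\Wedge^{p+1}V'$ and
$\kappa:\Wedge^{p+1}V'\to\Wedge^pV$ given by
\[ \tau(\omega)=\omega\wedge e,\qquad
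\kappa(\omega\wedge e+\theta)=\omega \qquad
(\omega\in\Wedge^pV,\ \theta\in\Wedge^{p+1}V) \]
are admissible.
\end{lm}

\begin{proof}
Put $n:=\dim V-p$. Up to a common scalar, a Hodge dual sends each
standard basis vector $e_I$ to $\sgn(I,I^c)\,e^*_{I^c}$. Since
$\sgn(I,I^c)\sgn(I^c,I)=(-1)^{np}$ does not depend on $I$, its inverse is
a Hodge dual followed by the identification $\Wedge^pV^{**}=\Wedge^pV$,
and so is admissible.

Let $\iota:V\to V'$ be the inclusion and $\rho:V'\to V$ the projection
along $e$. Choose $\psi'$ for $V'$, and define $\psi$ for $V$ by
$\psi(\zeta):=(-1)^n\psi'(\zeta\wedge e)$. For $\eta\in\Wedge^nV$ we have
$\psi'(\omega\wedge e\wedge\eta)=\psi(\omega\wedge\eta)$ and
$\theta\wedge\eta=0$. Hence the corresponding Hodge duals satisfy
\[ \star'\circ\tau=(\Wedge^n\rho^*)\circ\star \quad\text{and}\quad
\star\circ\kappa=(\Wedge^n\iota^*)\circ\star'. \qedhere \]
\end{proof}

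\section{The infinite wedge and its derivations} \label{sec:wedge}

For $m\geq1$ let $V_m$ be the $2m$-dimensional space with basis
$e_{1-m},\ldots,e_m$. Then $W_m:=\Wedge^mV_m$ has the basis
\[ e_\lambda:=e_{\lambda_1}\wedge e_{\lambda_2-1}\wedge\cdots\wedge
e_{\lambda_m-m+1}, \]
where $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ runs over the Young
diagrams inside the $m\times m$ square. We identify $W_m$ with a subspace
of $W_{m+1}$ through the admissible map
\[ \Wedge^mV_m\subseteq\Wedge^m(V_m\oplus\langle e_{m+1}\rangle)
\longrightarrow\Wedge^{m+1}V_{m+1},\qquad
\omega\mapsto\omega\wedge e_{-m}, \]
which sends $e_\lambda$ to $e_\lambda$. The coordinate projection
$W_{m+1}\to W_m$ is admissible as well: it contracts $e_{-m}$ and then
sets $e_{m+1}$ to zero.

The \emph{infinite wedge} is $W:=\bigcup_mW_m$. Let $\pi_m:W\to W_m$ be
the coordinate projection. By the above, its restriction to each $W_M$ is
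admissible. We regard $x_\lambda$ as the coefficient of $e_\lambda$, so
that elements of $R$ are $\Kbar$-valued functions on $W$.

Put $S(\lambda):=\{\lambda_j-j+1\mid j\geq1\}$. A box added to row $j$
has content $\lambda_j-j+1$. So a box of content $i$ can be added to
$\lambda$ exactly when $i\in S(\lambda)$ and $i+1\notin S(\lambda)$, and
adding it replaces $i$ by $i+1$ in $S(\lambda)$.

For $i\in\ZZ$, $t\in K$ and $m>|i|$, consider the automorphism of $V_m$
that sends $e_{i+1}$ to $e_{i+1}+te_i$ and fixes the other basis vectors.
The induced maps on the $W_m$ are compatible with the inclusions, and
define an automorphism $g_i(t)$ of $W$. As $i$ and $i+1$ are adjacent, no
signs appear, and
\begin{equation} \label{eq:action}
x_\lambda\circ g_i(t)=x_\lambda+t\,\partial_ix_\lambda .
\end{equation}
Let $G$ be the group generated by all $g_i(t)$. Each $g\in G$ acts on
$W_m$, for all large $m$, as the exterior power of an automorphism of
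$V_m$.

\begin{lm} \label{lm:stable}
If $Z\subseteq W$ is $G$-stable, then the ideal $\cI(Z)\subseteq R$ of
all polynomials vanishing on $Z$ is radical and differential.
\end{lm}

\begin{proof}
It is clearly radical. For $f\in\cI(Z)$ and $\omega\in Z$, the polynomial
$f(g_i(t)\omega)$ in $t$ vanishes on the infinite field $K$, so it is
zero. By \eqref{eq:action}, its coefficient of $t$ is
$(\partial_if)(\omega)$.
\end{proof}

We need two combinatorial facts about the variables of $R$.

\begin{lm} \label{lm:order}
There is a total order on the variables in which each variable has
finitely many predecessors, and which has the following property. If $y$
is a variable and $y'=\partial_iy\neq0$, then $y<y'$, and for every
variable $z<y$, the derivative $\partial_iz$ is zero or a variable $<y'$.
\end{lm}

\begin{proof}
Order Young diagrams by their number of boxes, and break ties
lexicographically. Only the last assertion needs proof, and only when
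$z=x_\lambda$ and $y=x_\mu$ have equally many boxes. Now $\lambda$
precedes $\mu$ lexicographically if and only if the largest element of
the symmetric difference of $S(\lambda)$ and $S(\mu)$ lies in $S(\mu)$.
If both sets contain $i$ and neither contains $i+1$, then replacing $i$
by $i+1$ in both does not affect this condition.
\end{proof}

\begin{lm} \label{lm:dickson}
Every set of Young diagrams has only finitely many elements that are
minimal under containment.
\end{lm}

\begin{proof}
Fix $\lambda$ in the set, say inside the $m\times m$ square. A minimal
element $\mu\neq\lambda$ does not contain that square, so each box of
$\mu$ lies in the first $m$ rows or the first $m$ columns. Among such
diagrams, containment is the componentwise order on the lengths of these
rows and columns. Now apply Dickson's lemma \cite{Dic}: every antichain
in $\ZZz^{2m}$ under the componentwise order is finite.
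\end{proof}

\section{Back to finite-dimensional instances} \label{sec:back}

In this section we assume Theorem~\ref{thm:basis}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X_m:=\bX_m(V_m)\subseteq W_m$ and $X_\infty:=\bigcup_mX_m$. As
admissible maps preserve $\bX$, the $X_m$ form an increasing chain,
$\pi_m(X_\infty)=X_m$, and $X_\infty$ is $G$-stable. By
Lemma~\ref{lm:stable} and Theorem~\ref{thm:basis}, we have
$\cI(X_\infty)=\rd(F)$ with $F$ finite. Fix $m$ such that $F$ involves
only coordinates of $W_m$. We show that $p_0:=m$ and $V_0:=V_m$ work.
Consider the $G$-stable set
\[ Z:=\{\omega\in W\mid \pi_m(g\omega)\in X_m\text{ for all }g\in G\}. \]
For $f\in F$ and $\omega\in Z$ we have $f(\omega)=f(\pi_m\omega)=0$. So
Lemma~\ref{lm:stable} gives $\cI(Z)\supseteq\rd(F)=\cI(X_\infty)$. If $f$
is any equation of any $X_M$, then $f\circ\pi_M\in R$ vanishes on
$X_\infty$, and hence on $Z$. Therefore
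\[ Z\cap W_M\subseteq X_M\quad\text{for all }M. \]

Now let $p$ and $V$ be arbitrary, and take $M\geq\max\{1,p,\dim V\}$.
Embed $V$ in a space of dimension $p+M$, apply the map $\tau$ of
Lemma~\ref{lm:maps} $M-p$ times, and identify the resulting
$2M$-dimensional space with $V_M$. This gives an admissible map
$\beta:\Wedge^pV\to W_M$. Each step has an admissible left inverse, so
$\beta$ has an admissible left inverse $\gamma$.

Suppose that every admissible map $\Wedge^pV\to W_m$ sends $\omega$ into
$X_m$. The maps $\pi_m\circ g\circ\beta$ with $g\in G$ are admissible, so
$\beta\omega\in Z\cap W_M\subseteq X_M$, and
$\omega=\gamma\beta\omega\in\bX_p(V)$. The opposite inclusion holds by
definition. Finally, $X_m$ is defined by finitely many polynomials, and
pulling back along a linear map does not raise their degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wedge}]
The dual infinite wedge is the space of all formal, possibly infinite,
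$K$-linear combinations of the $e_\lambda$, and its closed subsets are
the zero sets of polynomials in the $x_\lambda$. The infinite general
linear group contains the $g_i(t)$, which act by \eqref{eq:action}. As in
Lemma~\ref{lm:stable}, a descending chain of stable closed subsets gives
an ascending chain of radical differential ideals. Their union is
$\rd(F)$ for a finite $F$, so both chains stabilise.
\end{proof}

\section{Noetherianity for radical differential ideals}
\label{sec:basis}

We first treat prime ideals, up to a single denominator. Fix a prime
differential ideal $P\subsetneq R$, and order the variables as in
Lemma~\ref{lm:order}. Let $c\geq0$ be the characteristic of $K$. For a
variable $z$, we have $\partial f/\partial z=0$ if and only if all
exponents of $z$ in $f$ are multiples of $c$. For $c=0$ this means that
$z$ does not occur in $f$.

\begin{de}
A variable $x$ is a \emph{leader} if there is an $f\in P$ with
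\[ \partial f/\partial x\notin P \quad\text{and}\quad
\partial f/\partial z=0\ \text{ for all variables } z>x. \]
We call $f$ a \emph{witness} for $x$. Let $R_0\subseteq R$ be the
polynomial ring in the variables that are not leaders.
\end{de}

\begin{lm} \label{lm:free}
We have $P\cap R_0=0$.
\end{lm}

\begin{proof}
Otherwise take a non-zero $f\in P\cap R_0$ of least degree. It is not
constant. If all its partial derivatives were zero, then we would have
$c>0$ and $f=u^c$ with $u\in R_0$, since $\Kbar$ is perfect. Then
$u\in P$, contrary to minimality. So there is a largest variable $x$ with
$\partial f/\partial x\neq0$, and by minimality
$\partial f/\partial x\notin P$. Thus $x$ is a leader that occurs in
$f\in R_0$, a contradiction.
\end{proof}

\begin{lm} \label{lm:linear}
There are finite sets $F\subseteq P$ and $H\subseteq R\setminus P$ such
that, for all but finitely many leaders $y$, the ideal $\rd(F)$ contains
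an element $sy+a$, where $s\in H$ and both $s$ and $a$ involve only
variables $<y$.
\end{lm}

\begin{proof}
Call a leader minimal if its diagram is minimal, under containment, among
the diagrams of leaders. By Lemma~\ref{lm:dickson} there are finitely
many minimal leaders $x$. Choose a witness $f_x$ for each. Let $F$
consist of the $f_x$, let $H$ consist of the $\partial f_x/\partial x$,
and let $T$ be the finite set of variables that occur in $F$.

For a variable $y$, let $A_y$ be the $\Kbar$-algebra generated by the
variables $<y$ and the powers $z^c$ with $z\in T$. Then
$\partial/\partial y$ is zero on $A_y$, and $f_x\in A_x[x]$ for each
minimal leader $x$. Suppose that $y'=\partial_iy\neq0$. From
Lemma~\ref{lm:order} and $\partial_i(z^c)=0$ we get
$A_y[y]\subseteq A_{y'}$ and $\partial_i(A_y)\subseteq A_{y'}$. So for
every $u\in A_y[y]$, the Leibniz rule gives
\begin{equation} \label{eq:step}
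\partial_iu=sy'+a,\qquad\text{with } s=\partial u/\partial y\in A_{y'}
\text{ and } a\in A_{y'}.
\end{equation}
In particular, $\partial_iu$ lies in $A_{y'}[y']$, and its partial
derivative with respect to $y'$ is again $s$. Hence \eqref{eq:step} can
be iterated, and $s$ stays the same.

Now let $y$ be a leader larger than all variables in $T$. This excludes
only finitely many leaders, among them the minimal ones. So the diagram
of $y$ arises from that of a minimal leader $x$ by adding one or more
boxes, one at a time. Apply the corresponding derivations to $f_x$. By
\eqref{eq:step}, the result is an element $sy+a\in\rd(F)$ with
$s=\partial f_x/\partial x$ and $s,a\in A_y$. By the choice of $y$,
elements of $A_y$ involve only variables $<y$.
\end{proof}

\begin{prop} \label{prop:prime}
There are a finite set $F\subseteq P$ and an $h\in R\setminus P$ such
that $hP\subseteq\rd(F)$.
\end{prop}

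\begin{proof}
List the leaders as $y_1<y_2<\cdots$ (the list may be finite). Put
$R_j:=R_{j-1}[y_j]$ and $P_j:=P\cap R_j$, so that $P=\bigcup_jP_j$. For
$j\geq1$, view elements of $R_j$ as polynomials in $y_j$ over $R_{j-1}$.
Among the elements of $P_j$ whose leading coefficient is not in $P$,
choose one of least degree. Call it $q_j$, and call its leading
coefficient $h_j$. If there is no such element, put $q_j:=0$ and
$h_j:=1$.

No such element has degree $0$. So for all but finitely many $j$ we may
take for $q_j$ the element $sy_j+a\in\rd(F)$ of Lemma~\ref{lm:linear}.
Add the remaining $q_j$ to $F$. Now $J:=\rd(F)$ contains every $q_j$, and
the $h_j$ take only finitely many values. Let $h$ be the product of these
values. Since $P$ is prime, $h\notin P$.

We show $hP_j\subseteq J$ by induction on $j$. Lemma~\ref{lm:free} gives
$P_0=0$. For $j\geq1$ and $f\in P_j$, division with remainder gives
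\[ h_j^df=bq_j+r\qquad(d\geq0,\ b\in R_j,\ r\in P_j), \]
where $\deg r<\deg q_j$ if $q_j\neq0$, and $r=f$ otherwise. All
coefficients of $r$ lie in $P_{j-1}$. Indeed, if not, then deleting the
terms whose coefficients lie in $P$ would leave an element of $P_j$ that
contradicts the choice of $q_j$. By induction $hr\in J$, and so
$hh_j^df\in J$. As $h_j$ divides $h$ and $J$ is radical, $hf\in J$.
\end{proof}

What remains is the standard reduction to prime ideals; compare
\cite[Chapter 0]{Kol} or \cite[Section 2]{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
If $J$ is a radical differential ideal and $b\in R$, then so is
$J:b=\{a\in R\mid ab\in J\}$. Indeed, $a^nb\in J$ implies $(ab)^n\in J$,
and $ab\in J$ implies
\[ (b\,\partial_ia)^2=(b\,\partial_ia)\,\partial_i(ab)
-ab\,(\partial_ia)(\partial_ib)\in J. \]

Suppose that the theorem fails. The union of a chain of counterexamples
is a counterexample, so by Zorn's lemma there is a maximal one, $P$. Let
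$a\notin P$. By maximality, the theorem holds for $\rd(P\cup\{a\})$. This
ideal is the directed union of the $\rd(F\cup\{a\})$ over finite
$F\subseteq P$, so $P\subseteq\rd(F_a\cup\{a\})$ for some finite
$F_a\subseteq P$. It follows that, for every radical differential ideal
$J$ and every $b\in R$,
\begin{equation} \label{eq:colon}
F_a\subseteq J\ \text{ and }\ ab\in J\quad\Longrightarrow\quad
bP\subseteq J,
\end{equation}
because $J:b$ then contains $F_a$ and $a$.

There are a finite $F\subseteq P$ and an $h\notin P$ with
$hP\subseteq\rd(F)$. If $P$ is prime, this is
Proposition~\ref{prop:prime}. If not, then since $P\neq R=\rd(\{1\})$,
there are $a,h\notin P$ with $ah\in P$, and by \eqref{eq:colon} we can
take $F=F_a\cup\{ah\}$.

Put $J:=\rd(F\cup F_h)\subseteq P$. For each $b\in P$ we have $hb\in J$,
so $bP\subseteq J$ by \eqref{eq:colon}. In particular $b^2\in J$, and so
$b\in J$. Hence $P=\rd(F\cup F_h)$, a contradiction.
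\end{proof}

\section{Discussion} \label{sec:disc}

In \cite{DE}, boundedness supplies explicit equations, the Pfaffians,
whose leading coefficients are smaller Pfaffians. This is what makes
induction possible there. In our proof the equations are arbitrary
witnesses. Of their partial derivatives we need to know only that they
lie outside $P$, and maximality of $P$ takes the place of the induction.

Section~\ref{sec:basis} uses just three properties of $R$: the
derivations send variables to variables or to zero;
Lemma~\ref{lm:order}; and Lemma~\ref{lm:dickson}, read as a statement
about the partial order ``$y$ is an iterated derivative of $x$''. The
same properties hold for the entries $x_{a,i,j}$ of a finite tuple of
infinite matrices, where $a$ labels the matrix. Take the derivations that
raise one given row index, or one given column index, by one, and order
the variables lexicographically by $(i+j,i,a)$. So the Noetherianity of
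matrix tuples, which is an ingredient in \cite{DE}, is here a second
application of the same argument.

We end with two questions.
\begin{enumerate}
\item Like the proof in \cite{DE}, ours gives no value for $p_0$. Can
effective differential elimination give an explicit bound for the $k$-th
secant variety of the Grassmannian?

\item Are the ideals of the instances of a Pl\"ucker variety generated in
bounded degree? Laudone \cite{Lau} proved this for secant varieties of
Grassmannians in characteristic zero. Our argument takes radicals at
several points and does not address this question.
\end{enumerate}

\end{document}
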